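\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Cs}{\C^\times}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\title{Slopes of links at concordance roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

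\begin{document}

\begin{abstract}
Degtyarev, Florens and Lecuona proved that the slope of a colored link
$K\cup L$ is a concordance invariant at the characters that are not
concordance roots. We extend this theorem to $0.5$-solvable cobordisms and to
concordances that are not locally flat, and we settle the remaining characters.
Two concordant links have the same slope at a concordance root if the nullities
of both sublinks $L$ vanish there; for every other pair of nullities this fails.
We also determine all the slope functions that occur in a given concordance
class: on the concordance roots, the only restrictions are duality and piecewise
rationality.
\end{abstract}

\maketitle

\section{Introduction}

The slope, introduced by Degtyarev, Florens and Lecuona \cite{DFL1}, is an
invariant of a colored link $K\cup L$ with a distinguished component $K$. To a
character $\omega$ of the group of $L$ that is trivial on $K$, it assigns the
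ratio $(K/L)(\omega)\in\C\cup\infty$ of the longitude and the meridian of $K$ in
the twisted homology of the link exterior. It extends the Kojima--Yamasaki
function \cite{KY}, and with it Cochran's invariants \cite{Co}, to any number of
components and any linking numbers. The main theorem of \cite{DFL3} asserts that
concordant links have equal slopes at $\omega$ unless $\omega$ is a
\emph{concordance root}, that is, a zero of an integral Laurent polynomial $p$
with $p(1,\dots,1)=\pm1$. An example in the same paper shows that some
restriction is needed. When the linking numbers are not zero, entire components
of the domain of the slope may consist of concordance roots, and the behavior of
the slope on these components was left open \cite[Remark~3.5]{DFL3}.

Our purpose is to treat all characters. Theorem~\ref{th.main} shows that
concordant links $K^0\cup L^0$ and $K^1\cup L^1$ have equal slopes also at each
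concordance root where the nullities of $L^0$ and $L^1$ vanish. As a consequence,
the linking numbers of the lifts of $K$ to a cyclic covering branched over $L$
agree for concordant links whenever both coverings are rational homology
spheres; the degree need not be a prime power (Corollary~\ref{cor.cover}). Both
this statement and the theorem of \cite{DFL3} are proved for the weaker relation
of $0.5$-solvable cobordism, and they fail for $0$-solvable cobordism. Away from
the concordance roots, the slope is moreover determined by the nilpotent
quotients of the link group with their peripheral structure, so that the
concordance need not be locally flat (Theorem~\ref{th.nilpotent}).

We then prove a converse. By Theorem~\ref{th.converse}, a function is the slope
of a link concordant to a given link $K\cup L$ if and only if it is self-dual,
piecewise rational, and equal to $K/L$ away from the concordance roots. In
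particular, at every concordance root and in every concordance class, the slope
takes every value that these formal properties allow. Furthermore, the
hypothesis on the nullities in Theorem~\ref{th.main} cannot be replaced with any
other pair of values (Theorem~\ref{th.nullity}).

The closest earlier results concern signatures. The characters at which the
Levine--Tristram signature is a concordance invariant were identified by Nagel
and Powell \cite{NP}, following Cha and Livingston \cite{CL}. Conway, Nagel and
Toffoli \cite{CNT} proved that, away from the concordance roots, multivariable
signatures and nullities are invariant under Cha's $0.5$-solvable cobordism
\cite{Cha}; we use their method in Section~\ref{s.proof1}. Relations between the
slope and the signature are found in \cite{DFL1,CMP}. At the concordance roots,
our argument identifies the slope with a tangent direction of the zero locus of
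the Alexander polynomial of $K\cup L$ and applies a local Fox--Milnor condition;
for global conditions of this kind see \cite{Ka,Kim,CCS}.
Theorem~\ref{th.nilpotent} is related to the results on Milnor invariants of
two-component links in \cite[Section~5.2]{DFL2} and to the three-component
invariants of Davis and Park \cite{DP}, which do not require local flatness
either. Slopes in one variable with zero linking number were described by
Seifert matrices in \cite[Section~4]{DFL2}, without control of the concordance
class.

Section~\ref{S.slopes} collects the properties of the slope that we need. The
invariance theorems are stated and proved in Section~\ref{S.conc}. The converse
is stated in Section~\ref{S.class} and proved in Section~\ref{S.proof}.

\section{Slopes}\label{S.slopes}

A \emph{$(1,\mu)$-colored link} is an oriented link
$K\cup L=K\cup L_1\cup\dots\cup L_\mu$ in $S^3$, where $K$ is a knot and the
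$L_i$ are nonempty sublinks. We write $T_J$ for a small open tubular neighborhood
of a link $J$ and let
\[
X:=S^3\sm T_L,\qquad X_K:=S^3\sm T_{K\cup L}.
\]
Let $m,\ell\subset\partial T_K$ be the meridian and the Seifert longitude of $K$,
with $\lk(m,K)=1$, and let $\lambda\in\Z^\mu$ be the \emph{linking vector},
$\lambda_i:=\lk(K,L_i)$. Sending $m$ to $t_0$ and the meridians of $L_i$ to $t_i$
defines a system of coefficients $\Z[t_0^{\pm1},\dots,t_\mu^{\pm1}]$ on $X_K$;
the longitude $\ell$ is sent to
$t^\lambda:=t_1^{\lambda_1}\cdots t_\mu^{\lambda_\mu}$. Setting $t_0=1$, we obtain
coefficients in
\[
\Lambda:=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}],
\]
and these extend to $X$. We denote by $h\mapsto h^*$ the involution of
$\C(t_0,\dots,t_\mu)$ that inverts the variables and conjugates the constants.

A point $\omega\in(\Cs)^\mu$ is regarded as the character $t_0\mapsto1$,
$t_i\mapsto\omega_i$. The sets of \emph{admissible} and of admissible
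\emph{non-vanishing} characters are
\[
\CA:=\{\omega\in(\Cs)^\mu\mid\omega^\lambda=1\},\qquad
\CA^\circ:=\CA\cap(\Cs\sm1)^\mu.
\]
Let $U:=\{p\in\Lambda\mid p(1,\dots,1)=\pm1\}$. The zeros of the elements of $U$
are the \emph{concordance roots}, and $\CA_c$ is the set of admissible characters
that are not concordance roots. These sets depend only on $\lambda$ and are
invariant under $\omega\mapsto\omega^{-1}$.

\begin{convention}\label{conv.patch}
We abbreviate $H_*^\omega(-):=H_*(-;\C(\omega))$. If the boundary of a
$3$-manifold contains $\partial T_L$, then, before taking $H^\omega_*$, we
\emph{patch} it: we glue back the solid tori around those $L_i$ for which
$\omega_i=1$. The remaining tori of $\partial T_L$ are acyclic.
\end{convention}

\begin{definition}[see \cite{DFL1}]
For $\omega\in\CA$, the \emph{nullity} of $L$ is
$\eta_L(\omega):=\dim H_1^\omega(X)$. Let
\[
Z_{K/L}(\omega):=\Ker\bigl[\C m\oplus\C\ell=H_1^\omega(\partial T_K)
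\longrightarrow H_1^\omega(X_K)\bigr].
\]
The \emph{slope} $(K/L)(\omega)$ is $\kappa\in\C$ if this kernel is
$\C(\ell-\kappa m)$, and $\infty$ if it is $\C m$. The slope is undefined if the
kernel is $0$ or $\C^2$.
\end{definition}

We work with $Z_{K/L}$, which is defined everywhere and determines the slope.
The next lemma is a consequence of Poincar\'e duality.

\begin{lemma}[{see \cite[Section~2.4]{DFL1}}]\label{lem.duality}
Let $N$ be a compact oriented $3$-manifold and $\omega$ a character on $N$. The
kernels of the inclusion homomorphisms $H_1^\zeta(\partial N)\to H_1^\zeta(N)$,
$\zeta=\omega^{\pm1}$, are the annihilators of each other under the perfect
intersection pairing
$H_1^\omega(\partial N)\otimes H_1^{\omega^{-1}}(\partial N)\to\C$. \qed
\end{lemma}

Thus, $Z=Z_{K/L}$ is \emph{self-dual}:
\begin{equation}\label{eq.dual}
Z(\omega^{-1})=Z(\omega)^\perp
\end{equation}
with respect to the symplectic form on $\C m\oplus\C\ell$. As a line is its own
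annihilator, the slopes at $\omega$ and $\omega^{-1}$ are equal whenever one of
them is defined. Passing to the annihilators also gives the following
observation.

\begin{lemma}\label{lem.compare}
If $Z$ and $Z'$ satisfy \eqref{eq.dual} and $Z(\zeta)\subset Z'(\zeta)$ for both
$\zeta=\omega^{\pm1}$, then $Z(\omega)=Z'(\omega)$. \qed
\end{lemma}

A \emph{basic set} is a set of the form
\begin{equation}\label{eq.basic}
\{\omega\in\CA\mid f_1(\omega)=\dots=f_k(\omega)=0,\ g(\omega)\ne0\},\qquad
f_1,\dots,f_k,g\in\Lambda,\quad k\ge0.
\end{equation}
The intersection of two basic sets is basic, and the complement of a basic set
is a finite disjoint union of basic sets.

\begin{definition}
A \emph{formal slope} is a map $Z$ from $\CA$ to the set of subspaces of
$\C m\oplus\C\ell$ which is self-dual and \emph{piecewise rational}. The latter
means that $\CA$ is partitioned into finitely many basic sets, on each of which
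either $Z$ is one of the constants $0$, $\C m$, $\C^2$, or
$Z=\C\bigl(\ell-(u/v)m\bigr)$ for some $u,v\in\Lambda$ with $v$ nowhere zero on
this set.
\end{definition}

\begin{proposition}\label{prop.formal}
For any link, $Z_{K/L}$ is a formal slope.
\end{proposition}

\begin{proof}
First partition $\CA$ according to the set of colors to be patched. On each part,
$Z_{K/L}(\omega)$ consists of the cycles $am+b\ell$ that lie in the image of
$\partial_2(\omega)$, where $\partial_2$ is a fixed matrix over $\Lambda$. Solve
this linear system by Gaussian elimination, subdividing at each step according
to whether the prospective pivot vanishes.
\end{proof}

The next statement refines the relation between the slope and the Conway
function found in \cite[Theorem~3.21]{DFL1}. For $\lambda\ne0$, it exhibits the
slope as the tangent direction of a hypersurface.

\begin{proposition}\label{prop.local}
Let $\omega\in\CA^\circ$ and $\eta_L(\omega)=0$, and let $\CO$ be the local ring of
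the algebraic torus $(\Cs)^{1+\mu}$ at $(1,\omega)$. Then $m$ is a basis of
$H_1^\omega(X_K)$, and there is $g\in\CO$ such that
\begin{enumerate}
\item the complex $C_*(X_K;\CO)$ is homotopy equivalent to
$\CO\xrightarrow{f}\CO$, placed in degrees $2$ and $1$, where
\[
f=(t^\lambda-1)-(t_0-1)g;
\]
\item $(K/L)(\zeta)=g(1,\zeta)$ for all $\zeta$ in a Zariski neighborhood of
$\omega$ in $\CA$.
\end{enumerate}
\end{proposition}

\begin{proof}
The manifold $X$ collapses to a $2$-complex of Euler characteristic zero, and
$H_0^\omega(X)=H_1^\omega(X)=0$. Hence, $H_*^\omega(X)=0$ and
$H_i^\omega(X_K)\cong H_{i+1}^\omega(X,X_K)$. By excision, $H_*^\omega(X_K)$ has
the basis $m$, $[\partial T_K]$. A finite free complex over a local ring is
homotopy equivalent to one whose ranks are its Betti numbers over the residue
field. Therefore, $C_*(X_K;\CO)$ is equivalent to a complex
$\CO\xrightarrow{f'}\CO$ in degrees $2$ and $1$.

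Give $\partial T_K$ the cell structure with two edges $m,\ell$ and one $2$-cell
$e$, so that $\partial e=(1-t^\lambda)m+(t_0-1)\ell$. The inclusion followed by
the equivalence takes $m,\ell,e$ to some elements $\alpha,\beta,\gamma\in\CO$.
Here $\alpha$ and $\gamma$ are units, since $m$ and $e$ generate the homology over
the residue field. As this is a chain map, we have
$\gamma f'=(1-t^\lambda)\alpha+(t_0-1)\beta$, which proves (1) with
$g:=\beta/\alpha$.

The equivalence involves finitely many denominators, so it can be evaluated at
$(1,\zeta)$ for all $\zeta\in\CA$ in a Zariski neighborhood of $\omega$. Since
$f(1,\zeta)=0$, we get $H_1^\zeta(X_K)=\C$, with $m$ and $\ell$ represented by
$\alpha(1,\zeta)\ne0$ and $\beta(1,\zeta)$. This proves (2).
\end{proof}

\section{Concordance of links}\label{S.conc}

In this section, $K^s\cup L^s$, $s=0,1$, are two $(1,\mu)$-colored links with a
color preserving bijection between their components, and $M^s$ is the exterior
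of $K^s\cup L^s$. The links are \emph{$I$-equivalent} if the corresponding
components cobound disjoint, properly and topologically embedded, oriented
cylinders in $S^3\times[0,1]$. They are \emph{concordant} (\emph{smoothly
concordant}) if the cylinders can be chosen locally flat (respectively, smooth).
We refer to \cite{FNOP} for tubular neighborhoods, finiteness of the homotopy
type, and twisted duality in topological $4$-manifolds.

\subsection{The invariance theorems}

\begin{definition}[see \cite{Cha,CNT}]\label{def.solvable}
A \emph{$0.5$-solvable cobordism} between the two links is a compact connected
oriented topological $4$-manifold $W$ with $\partial W=-M^0\cup_\partial M^1$, the
gluing matching the meridians and the Seifert longitudes of the corresponding
components, such that
\begin{enumerate}
\item both inclusions induce isomorphisms $H_1(M^s;\Z)\to H_1(W;\Z)$;
\item $H_2(W,M^0;\Z)$ has even rank $2r$, and there are classes
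$l_1,\dots,l_r$ in $H_2(W;\Z[H_1(W)])$ and $d_1,\dots,d_r$ in $H_2(W;\Z)$ such that
the equivariant intersection form vanishes on the span of the $l_i$, and the
ordinary intersection numbers are $l_i\cdot d_j=\delta_{ij}$.
\end{enumerate}
For a \emph{$0$-solvable cobordism}, one takes the $l_i$ in $H_2(W;\Z)$ and uses
the ordinary intersection form throughout.
\end{definition}

The usual definition has an additional condition on self-intersections, which
we do not need. The exterior of a concordance is a $0.5$-solvable cobordism with
$r=0$. Links that are $0.5$-solvable cobordant have the same linking numbers and,
hence, the same sets $\CA$ and $\CA_c$.

\begin{theorem}\label{th.main}
Let $K^0\cup L^0$ and $K^1\cup L^1$ be concordant or, more generally,
$0.5$-solvable cobordant. Let $\omega\in\CA$, and assume that either
\begin{enumerate}
\item $\omega$ is not a concordance root, or
\item $\eta_{L^0}(\omega)=\eta_{L^1}(\omega)=0$.
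\end{enumerate}
Then $Z_{K^0/L^0}(\omega)=Z_{K^1/L^1}(\omega)$. In particular, the two slopes at
$\omega$ are equal or both undefined.
\end{theorem}

For concordant links, case (1) is \cite[Theorem~3.2]{DFL3}. On the components of
$\CA$ in which $\CA_c$ is dense, case (2) follows from case (1) by continuity,
cf.\ \cite[Corollary~3.4]{DFL3}. The point of (2) is that it holds on the other
components as well, see Remark~\ref{rem.components}.

To state the second theorem, let $G^s:=\pi_1(M^s)$, with a base point on
$\partial T_{K^s}$, and denote by $G=G_1\supset G_2\supset\cdots$ the lower central
series of a group $G$.

\begin{theorem}\label{th.nilpotent}
Assume that, for each $q\ge2$, there is an isomorphism $G^0/G^0_q\to G^1/G^1_q$
that takes $m^0,\ell^0$ to $m^1,\ell^1$ and takes a meridian of each component of
$L^0$ to a conjugate of a meridian of the corresponding component of $L^1$. Then
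the linking vectors are equal and $Z_{K^0/L^0}=Z_{K^1/L^1}$ on $\CA_c$. The
assumption holds whenever the links are $I$-equivalent.
\end{theorem}

We do not know whether case (2) of Theorem~\ref{th.main} extends to
$I$-equivalence. The proofs occupy Sections~\ref{s.proof1}--\ref{s.proof3}. First
we record two consequences of case (2), for links as in Theorem~\ref{th.main}.
Let $\nabla$ be the Conway function and $\nabla'$ its derivative in the variable
of $K$. The following statement removes the hypothesis $\lambda=0$ from
\cite[Corollary~3.4]{DFL3}.

\begin{corollary}
If $\xi\in(\Cs)^\mu$, $\xi^2\in\CA^\circ$, and
$\nabla_{L^0}(\xi)\nabla_{L^1}(\xi)\ne0$, then
\[
\frac{\nabla'_{K^0\cup L^0}(1,\xi)}{\nabla_{L^0}(\xi)}
=\frac{\nabla'_{K^1\cup L^1}(1,\xi)}{\nabla_{L^1}(\xi)}.
\]
\end{corollary}

\begin{proof}
Both nullities vanish at $\xi^2$. By \cite[Theorem~3.21]{DFL1}, each quotient is
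the slope at $\xi^2$ multiplied by a constant, the same for the two links.
\end{proof}

\begin{corollary}\label{cor.cover}
Let $\mu=1$, and let $n\ge2$ be any divisor of $\lk(K^s,L^s)$. Assume that the
$n$-fold cyclic coverings of $S^3$ branched over $L^0$ and $L^1$ are rational
homology spheres. Let $\tilde K^s$ be a lift of $K^s$ and $\tau$ the canonical
deck translation. Then
\[
\lk(\tilde K^0,\tau^j\tilde K^0)=\lk(\tilde K^1,\tau^j\tilde K^1),\qquad 0<j<n.
\]
\end{corollary}

\begin{proof}
We omit $s$. The complex first homology of the branched covering is the sum of
the spaces $H_1^\omega(X)$, $\omega^n=1$; hence, $\eta_L(\omega)=0$ for all such
$\omega$. In the rational homology of the exterior of the preimage of $K$, the
lifts of $\ell$ and $m$ along $\tilde K$ satisfy
$\tilde\ell=\sum_{j=0}^{n-1}c_j\tau^j\tilde m$, where
$c_j=\lk(\tilde\ell,\tau^j\tilde K)$. Therefore,
$(K/L)(\omega)=\sum_jc_j\omega^j$ whenever $\omega^n=1$, and these $n$ values
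determine the $c_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}(1)}\label{s.proof1}
Let $W$ be as in Definition~\ref{def.solvable}. By condition~(1) there, the
coefficients $\Z[t_0^{\pm1},\dots,t_\mu^{\pm1}]$ extend from $M^0$ and $M^1$ to $W$.

To patch a pair of corresponding components, we attach
$(S^1\times D^2)\times[0,1]$ to $W$ along a bicollar of their common torus in
$\partial W$. This kills the same meridian in the three groups $H_1$, leaves
$H_*(W,M^s;\Z)$ unchanged by excision, and preserves the intersections of the
classes $l_i,d_j$. The result is a $0.5$-solvable cobordism between the sublinks.
Deleting coordinates equal to $1$ does not affect the property of being a
concordance root, and at the trivial character every slope is $0$. Hence, in both
parts of the theorem \emph{we can assume that $\omega\in\CA^\circ$}.

The following lemma is a variant of the arguments of \cite{NP,CNT}.

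\begin{lemma}\label{lem.W}
Let $\Bbbk$ be a field and $\Z[t_0^{\pm1},\dots,t_\mu^{\pm1}]\to\Bbbk$ a ring
homomorphism whose kernel contains no polynomial $p$ with $p(1,\dots,1)=\pm1$.
Then, for $s=0,1$, the homology $H_*(W,M^s;\Bbbk)$ is concentrated in degree $2$
and has dimension $2r$, and the images of $l_1,\dots,l_r$ in it are linearly
independent.
\end{lemma}

\begin{proof}
Let $C$ be a finite free complex over the ring of Laurent polynomials and
$C\otimes\Z$ its specialization at $t_0=\dots=t_\mu=1$. Assume that
$H_*(C\otimes\Z)$ is free of rank $h$ and concentrated in degree $2$. Then each
differential of $C\otimes\Z$ has free cokernel. After an integral change of
bases, it has a minor equal to $\pm1$ whose size is its rank. The same minor of
the differential of $C$ has nonzero image in $\Bbbk$. Thus, the Betti numbers of
$C\otimes\Bbbk$ do not exceed those of $C\otimes\Z$. By the Euler characteristic,
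$H_*(C\otimes\Bbbk)$ is concentrated in degree $2$ and has dimension $h$.

We have $H_i(W,M^s;\Z)=0$ for $i\le1$ and
$H_i(W,M^s;\Z)\cong H^{4-i}(W,M^{1-s};\Z)$. Hence, the above applies to the
complex of the pair $(W,M^s)$, with $h=2r$. The intersection with $d_j$ is defined
on $H_2(W,M^s;\Z)$, so the $l_i$ span a direct summand of rank $r$ of this group.
Enlarge the complex by $r$ generators of degree $3$ whose boundaries are cycles
representing the $l_i$. The above applies again, with $h=r$. Therefore, the
$l_i$ span a subspace of dimension $r$ in $H_2(W,M^s;\Bbbk)$.
\end{proof}

Let $\omega\in\CA_c$. The lemma applies to the evaluations at $(1,\omega^{\pm1})$.
Consider the perfect intersection pairing
\[
H_2^\omega(W,M^1)\otimes H_2^{\omega^{-1}}(W,M^0)\longrightarrow\C,
\]
and let $P$ and $P'$ be the spans of the $l_i$ in the two factors. They annihilate
each other and have half the dimension. Hence, $P$ is the annihilator of $P'$.

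Let $z\in Z_{K^0/L^0}(\omega)$, represented by a cycle on the common torus
$\partial T_{K^0}=\partial T_{K^1}$. It bounds a twisted chain in $M^0$, and this
chain defines a class $x\in H_2^\omega(W,M^1)$ with
$\partial x=z\in H_1^\omega(M^1)$. The chain lies in $\partial W$, whereas the $l_i$
can be represented in the interior of $W$. Hence, $x$ annihilates $P'$, that is,
$x\in P$. Thus, $x$ comes from $H_2^\omega(W)$, and $z=\partial x=0$ in
$H_1^\omega(M^1)$. This proves that
$Z_{K^0/L^0}(\omega)\subset Z_{K^1/L^1}(\omega)$, and the opposite inclusion
follows by symmetry. \qed

\subsection{Proof of Theorem~\ref{th.main}(2)}
Let $Q:=\C(t_0,\dots,t_\mu)$, and write $|E|$ for the length of a module $E$. We
need the following local version of the Fox--Milnor condition.

\begin{lemma}\label{lem.parity}
Let $R$ be a discrete valuation ring with field of fractions $Q$, invariant
under the involution $^*$, in which all $t_i$ and $t_i-1$, $0\le i\le\mu$, are
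units. If $H_*(M^s;Q)=0$ for $s=0,1$, then
\[
|H_*(M^0;R)|\equiv|H_*(M^1;R)|\pmod 2.
\]
\end{lemma}

\begin{proof}
The coefficients are in $R$ unless indicated otherwise. The tori of
$\partial M^s$ are acyclic, so $H_*(\partial W)=H_*(M^0)\oplus H_*(M^1)$. This is a
torsion module, and we have to show that its length is even. The maps
$j_i\colon H_i(W)\to H_i(W,\partial W)$ become isomorphisms over $Q$. The exact
sequence of the pair gives
\[
|H_*(\partial W)|\equiv\sum_i\bigl(|\Coker j_i|-|\Ker j_i|\bigr)\pmod2.
\]
Let $\bar j_i$ be the induced map of the quotients by torsion and $v$ the
valuation. By the snake lemma,
\[
|\Coker j_i|-|\Ker j_i|
=|\Tors H_i(W,\partial W)|-|\Tors H_i(W)|+v(\det\bar j_i).
\]
Since $R$ is invariant under $^*$, duality and universal coefficients give
$|\Tors H_i(W,\partial W)|=|\Tors H_{3-i}(W)|$. Hence, the torsion terms cancel
in the sum.

By Lemma~\ref{lem.W}, $H_*(W;Q)=H_*(W,M^0;Q)$ is concentrated in degree $2$, and
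the $l_i$ span an isotropic subspace of half the dimension. Thus, the only
remaining term is $v(\det\bar j_2)$. In dual bases, the matrix of $\bar j_2$ is that
of the Hermitian intersection form. Over $Q$, this form is nondegenerate and
metabolic, so its determinant is $\pm hh^*$ for some $h\in Q^\times$. Finally,
$v(hh^*)=2v(h)$ is even.
\end{proof}

Let $\Omega\subset\CA^\circ$ be the Zariski open set on which both nullities
vanish. By Proposition~\ref{prop.local}(2), both slopes are regular functions on
$\Omega$, and it suffices to compare them on a Zariski dense subset. If
$\lambda=0$, the characters with algebraically independent coordinates form such
a subset, and case (1) applies to them.

Let $\lambda\ne0$. The group $\CA$ is the product of a torus and a finite cyclic
group, so the unitary characters are Zariski dense in it. Hence, we can assume
that $\omega\in\Omega$ is unitary. Then the local ring $\CO$ at $(1,\omega)$ is
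invariant under $^*$. Let $f^0,f^1\in\CO$ be given by Proposition~\ref{prop.local}
for the two links. Their differentials at $(1,\omega)$ are
\begin{equation}\label{eq.df}
df^s=\sum_{i=1}^\mu\frac{\lambda_i}{\omega_i}\,dt_i-(K^s/L^s)(\omega)\,dt_0.
\end{equation}
Since $\lambda\ne0$, each $f^s$ is a prime element of the regular local ring $\CO$
and does not divide $t_0-1$. In particular, $H_*(M^s;Q)=0$.

Over $\CO':=\CO[(t_0-1)^{-1}]$, the boundary of $M^0$ is acyclic. Hence,
Poincar\'e duality gives a $^*$-semilinear isomorphism between $H_1(M^0;\CO')$
and the second cohomology of $\Hom(C_*(M^0;\CO'),\CO')$. By
Proposition~\ref{prop.local}(1), both modules are isomorphic to $\CO'/f^0\CO'$.
Comparing the annihilators, we see that the prime ideal $f^0\CO'$ is invariant
under $^*$. Therefore, the localization $R$ of $\CO'$ at this ideal satisfies the
hypotheses of Lemma~\ref{lem.parity}.

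We have $H_*(M^s;R)=R/f^sR$. For $s=0$, the length is $1$; hence, for $s=1$, it is
odd and, in particular, positive. This means that $f^0$ divides $f^1$ in $\CO$. It
follows that $df^1$ is a multiple of $df^0$. By \eqref{eq.df} and $\lambda\ne0$, the
factor is $1$, and the slopes are equal. \qed

\subsection{Proof of Theorem~\ref{th.nilpotent}}\label{s.proof3}
The case $q=2$ of the assumption shows that the linking vectors are equal. The
assumption is preserved when corresponding meridians are killed. Hence, after
patching, it suffices to consider $\omega\in\CA_c\cap\CA^\circ$.

Let $I\subset\Lambda$ and $J^s\subset\Z G^s$ be the augmentation ideals, and
consider the Alexander modules
\[
\CM^s:=H_1(M^s,\mathrm{pt};\Lambda)=\Lambda\otimes_{\Z G^s}J^s.
\]
A loop $g$ defines an element $[g]:=1\otimes(g-1)$. The space $H_1^\omega(M^s)$
embeds into $H_1^\omega(M^s,\mathrm{pt})=\CM^s\otimes\C(\omega)$. Thus,
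$Z_{K^s/L^s}(\omega)$ is the space of linear relations between $[m^s]$ and
$[\ell^s]$ in $\CM^s\otimes\C(\omega)$.

Since $g-1\in(J^s)^{n+1}$ for $g\in G^s_{n+1}$, the quotient $\CM^s/I^n\CM^s$
depends only on $G^s/G^s_{n+1}$ and the coloring. Therefore, for each $n$, there
is an isomorphism $\CM^0/I^n\CM^0\to\CM^1/I^n\CM^1$ taking $[m^0],[\ell^0]$ to
$[m^1],[\ell^1]$. Present $\CM^0$ as the quotient of $\Lambda^k$ by relations
$r_1,\dots,r_h$, and lift $[m^0],[\ell^0]$ to $y,z\in\Lambda^k$. Consider
\[
\Psi\colon\Hom(\Lambda^k,\CM^1)\to(\CM^1)^{h+2},\qquad
\psi\mapsto\bigl(\psi(r_1),\dots,\psi(r_h),\psi(y),\psi(z)\bigr),
\]
and let $c:=(0,\dots,0,[m^1],[\ell^1])$. Lifting the above isomorphisms to maps
$\Lambda^k\to\CM^1$, we see that the class of $c$ lies in
$\bigcap_nI^n\Coker\Psi$. By Krull's intersection theorem, this class is
annihilated by some $p\in1+I\subset U$. In other words, there is a homomorphism
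$\CM^0\to\CM^1$ taking $[m^0],[\ell^0]$ to $p[m^1],p[\ell^1]$. As $p(\omega)\ne0$,
we obtain $Z_{K^0/L^0}(\omega)\subset Z_{K^1/L^1}(\omega)$, and equality follows by
symmetry.

The last assertion goes back to Stallings \cite{St} and Casson \cite{Cas}; we give
an argument that does not use local flatness. Let $\pi$ be the fundamental group
of the complement of the cylinders. By Alexander duality, the inclusions of $M^s$
into this complement are homology equivalences. By Stallings' theorem \cite{St},
they induce isomorphisms $G^s/G^s_q\cong\pi/\pi_q$.

Let $D$ be the cylinder between $K^0$ and $K^1$. As $D$ is a compact ANR, it has
connected open neighborhoods $V_1\supset V_2\supset\cdots$, disjoint from the
other cylinders, such that $V_1$ retracts onto $D$ and each inclusion
$V_{j+1}\to V_j$ is homotopic to a map into $D$. By duality,
$H_1(V_j,V_j\sm D)=0$, so that $V_j\sm D$ is connected, and $H_2(V_j,V_j\sm D)$ is
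generated by a meridian disk of $K^0$. Hence, the image of $H_1(V_{j+1}\sm D)$ in
$H_1(V_j\sm D)$ is generated by $m^0$ and $\ell^0$.

Fix $q$, and choose both tori $\partial T_{K^s}$ and a path joining their base
points inside $V_q\sm D$. Let $\Gamma:=\pi_1(V_1\sm D)$, let $\Pi\subset\Gamma$ be
the abelian subgroup generated by $m^0,\ell^0$, and let $\Pi_j\subset\Gamma$ be the
image of $\pi_1(V_j\sm D)$, $j\le q$. We have shown that
$\Pi_{j+1}\subset\Pi\cdot[\Pi_j,\Pi_j]$. Since $\Pi$ is abelian, induction gives
$\Pi_j\subset\Pi\cdot\Gamma_j$. Thus, $m^1$ and $\ell^1$ lie in $\Pi$ modulo
$\Gamma_q$. The linking number with $D$ and the retraction onto $D$ define a
homomorphism $\Gamma\to\Z^2$ which takes both pairs $(m^s,\ell^s)$ to the standard
basis. Hence, $m^1\equiv m^0$ and $\ell^1\equiv\ell^0$ modulo $\Gamma_q$, and so in
$\pi/\pi_q$. The same argument, applied to the other cylinders, shows that the
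corresponding meridians are conjugate in $\pi/\pi_q$. \qed

\section{Slopes in a concordance class}\label{S.class}

\subsection{The statements}
The first theorem shows that the restriction to $\CA_c$ is all that a concordance
class retains of the slope.

\begin{theorem}\label{th.converse}
Let $K\cup L$ be a $(1,\mu)$-colored link and $Z$ a map from $\CA$ to the set of
subspaces of $\C m\oplus\C\ell$. The following are equivalent:
\begin{enumerate}
\item $Z=Z_{K'/L'}$ for a link $K'\cup L'$ smoothly concordant to $K\cup L$;
\item $Z=Z_{K'/L'}$ for a link $K'\cup L'$ that is $I$-equivalent or
$0.5$-solvable cobordant to $K\cup L$;
\item $Z$ is a formal slope and $Z=Z_{K/L}$ on $\CA_c$.
\end{enumerate}
\end{theorem}

The second theorem shows that no further case can be added to
Theorem~\ref{th.main} in terms of the linking vector, the non-vanishing character,
and the two nullities at this character.

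\begin{theorem}\label{th.nullity}
Let $\lambda\in\Z^\mu$, let $\omega\in\CA^\circ$ be a concordance root, and let
$(\eta^0,\eta^1)\ne(0,0)$ be a pair of nonnegative integers. Then there are
smoothly concordant links $K^s\cup L^s$, $s=0,1$, with linking vector $\lambda$
and $\eta_{L^s}(\omega)=\eta^s$, whose slopes at $\omega$ are finite and distinct.
\end{theorem}

If neither the concordance class nor the number of components is prescribed, the
same method describes all slopes.

\begin{theorem}\label{th.all}
Let $\lambda\in\Z^\mu$. A map $Z$ on $\CA$ equals $Z_{K/L}$ for some
$(1,\mu)$-colored link with linking vector $\lambda$ if and only if $Z$ is a formal
slope and $Z(1,\dots,1)=\C\ell$.
\end{theorem}

The three theorems are proved in Section~\ref{S.proof}.

\subsection{Values at a concordance root}
Let $\Bbbk_\omega\subset\C$ be the field generated over $\Q$ by the numbers
$\omega^\nu+\omega^{-\nu}$, $\nu\in\Z^\mu$.

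\begin{corollary}\label{cor.values}
Let $K\cup L$ be any $(1,\mu)$-colored link and $\omega\in\CA$ a concordance root.
The set of slopes at $\omega$ of the links smoothly concordant to $K\cup L$ is
$\Bbbk_\omega\cup\infty$. No link has a slope at $\omega$ outside this set.
\end{corollary}

\begin{proof}
Choose $p\in U$ with $p(\omega)=0$; replacing it with $pp^*$, we can assume that
$p=p^*$. An element of $\Bbbk_\omega$ has the form $u(\omega)/v(\omega)$, where
$u=u^*$ and $v=v^*$ are in $\Lambda$ and $v(\omega)\ne0$. Redefine $Z_{K/L}$ on the
basic set $\{p=0,\ v\ne0\}$ to be $\C(\ell-(u/v)m)$, or to be $\C m$. The result
satisfies condition (3) of Theorem~\ref{th.converse}.

Conversely, a finite slope $\kappa$ at $\omega$ lies in $\Q(\omega)$ by
Proposition~\ref{prop.formal}. The extension $\Q(\omega)/\Bbbk_\omega$ is Galois, as
it splits the polynomials $x^2-(\omega_i+\omega_i^{-1})x+1$. By the linear
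independence of the characters of $\Z^\mu$, each of its automorphisms $\sigma$
takes $\omega$ to $\omega^{\pm1}$. Since $\omega$ and $\sigma\omega$ lie in the same
basic sets, $\sigma\kappa$ is the slope at $\sigma\omega$, which is $\kappa$ by
\eqref{eq.dual}. Hence, $\kappa\in\Bbbk_\omega$.
\end{proof}

\begin{remark}\label{rem.components}
Let $\lambda=n\lambda'$, with $n>0$ and $\lambda'$ primitive. The components of
$\CA$ over $\Q$ are $\CA_d=\{\Phi_d(\omega^{\lambda'})=0\}$, $d\mid n$, where
$\Phi_d$ is the cyclotomic polynomial. If $d$ has two distinct prime factors, then
$\Phi_d(1)=1$ and $\CA_d$ consists of concordance roots. In
\cite[Remark~3.5]{DFL3} it was left open whether the generic slope and the generic
nullity on such a component are concordance invariants. Neither is, by
Theorem~\ref{th.nullity} applied to a point of $\CA_d$ that is generic over $\Q$.
On the other hand, by Theorem~\ref{th.main}(2), the generic slopes do agree if both
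generic nullities are zero.
\end{remark}

\begin{example}
Let $L$ be the unknot, $\lk(K,L)=6$, and $\omega=e^{\pi i/3}$. Every rational
number is the slope at $\omega$ of some link $K'\cup L'$ concordant to $K\cup L$.
Nevertheless, this slope equals $(K/L)(\omega)$ as soon as $t^2-t+1$ does not
divide the Alexander polynomial of $L'$.
\end{example}

\section{Proofs of Theorems~\ref{th.converse}--\ref{th.all}}\label{S.proof}

We first realize any formal slope by a surgery on $X_K$, which need not produce a
link exterior. Then we show that, at the concordance roots, any such surgery can
be imitated by a concordance.

For a component $b$ of a framed link, we write $m_b$ and $\ell_b$ for its meridian
and its framing longitude. We repeatedly use the following fact: if a character
is trivial on a boundary torus, then a Dehn filling of this torus replaces
$H_1^\omega$ with its quotient by the class of the filling curve.

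\subsection{Realization by surgery}
Fix a link $K\cup L$. An integrally framed link $B$ in the interior of $X_K$ is
called \emph{admissible} if $\omega(b)=1$ for each component $b\subset B$ and each
$\omega\in\CA$. Let $N_B$ be the result of the surgery on $X_K$ along $B$. Each
$\omega\in\CA$, restricted to $X_K\sm T_B$, extends uniquely to $N_B$. Keeping
Convention~\ref{conv.patch}, we let
\[
Z_B(\omega):=\Ker\bigl[\C m\oplus\C\ell\to H_1^\omega(N_B)\bigr].
\]
By Lemma~\ref{lem.duality}, $Z_B$ is self-dual.

The next lemma adapts the classical realization of Hermitian matrices by clasps,
cf.\ Levine \cite{Le}.

\begin{lemma}\label{lem.clasps}
Let $c_{ij}\in\Lambda$, $0\le i,j\le n$, satisfy $c_{ji}=c_{ij}^*$ and $c_{ii}=0$.
There is an admissible link $B$ such that, for each $\omega\in\CA$, there are
classes $x_0=m,x_1,\dots,x_n\in H_1^\omega(N_B)$ with
\begin{equation}\label{eq.relations}
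\ell=\sum_jc_{0j}(\omega)x_j,\qquad
0=\sum_jc_{ij}(\omega)x_j\quad\text{for }1\le i\le n.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_0\subset X$ be a thin annulus that contains $\ell$ and is bounded by $K$ and
a parallel copy $b_0$ of $K$. Let $F_1,\dots,F_n\subset X$ be small disks, disjoint
from each other and from $F_0$. Each $\omega\in\CA$ is trivial on each $F_i$, and
we trivialize $\C(\omega)$ over $F_i$ by means of a path to a base point.

For each $i<j$, write $c_{ij}$ as a sum of terms $\varepsilon t^\nu$,
$\varepsilon=\pm1$. For each term, push a thin finger out of the boundary of $F_j$,
along an arc in $X$ that avoids all the surfaces, and make a clasp of sign
$\varepsilon$ with $F_i$. If $i=0$, the clasp is made at the boundary component $K$.
By winding the arc around meridians of $L$, we arrange that, at the clasp, the
section trivializing $\C(\omega)$ over $F_i$ is $\omega^\nu$ times that over $F_j$.
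Each surface remains embedded in $X$.

Let $b_j:=\partial F_j$ for $j\ge1$, and let $B:=b_0\cup\dots\cup b_n$, each $b_j$
framed by $F_j$. This link is admissible. Put $x_j:=m_{b_j}$ for $j\ge1$. In the
exterior of $K\cup B$, each clasp punctures both surfaces once. The puncture of
$F_i$ represents $\varepsilon\omega^\nu x_j$, and that of $F_j$ represents
$\varepsilon\omega^{-\nu}x_i$. Hence, the punctured surfaces give the relations
\[
\ell-\ell_{b_0}=\sum_jc_{0j}(\omega)x_j,\qquad
\ell_{b_i}=\sum_jc_{ij}(\omega)x_j\quad\text{for }i\ge1.
\]
The surgery kills all the $\ell_{b_i}$.
\end{proof}

\begin{remark}
Both cases of Theorem~\ref{th.main} fail for $0$-solvable cobordism. Start with
the trivial two-component link, take for $F_0$ a disk bounded by $K$, and omit
$b_0$. Let $n=2$, $c_{12}=1$, and $c_{01}=c_{02}=1-t_1$, making the clasp between
$F_1$ and $F_2$ first, inside a ball. Then $b_1\cup b_2$ is a $0$-framed Hopf link
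in $S^3$ whose components are null-homologous in $X_K$. The trace of the surgery
is a $0$-solvable cobordism to a link $K'\cup L'$ in $S^3$. The knot $L'$ is trivial,
since the fingers can be retracted in $X$. By \eqref{eq.relations}, the slope is
$-2(1-\omega)(1-\omega^{-1})$ instead of $0$.
\end{remark}

\begin{proposition}\label{prop.surgery}
For each formal slope $Z$, there is an admissible link $B\subset X_K$ with $Z_B=Z$.
\end{proposition}

\begin{proof}
The set $S:=\{\omega\mid m\in Z(\omega)\}$ is a finite union of basic sets. Define
$\phi\colon\CA\to\C$ by $\phi(\omega)=\kappa$ if $Z(\omega)=\C(\ell-\kappa m)$, and
$\phi(\omega)=0$ otherwise. By \eqref{eq.dual}, $\phi(\omega^{-1})=\phi(\omega)$.

For $v\in\Lambda$, let $v^\dagger$ be the function on $\CA$ equal to $1/v$ where
$v\ne0$ and to $0$ elsewhere. The finite sums of functions $uv^\dagger$,
$u,v\in\Lambda$, form a ring. This ring contains the indicator function
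$gg^\dagger\prod_\alpha(1-f_\alpha f_\alpha^\dagger)$ of each basic
set~\eqref{eq.basic}; hence, it contains $\frac12\phi$. Writing
$\frac12\phi=\sum uv^\dagger$ and using the symmetry of $\phi$, we obtain
\begin{equation}\label{eq.phi}
\phi=\sum\bigl(uv^\dagger+u^*(v^*)^\dagger\bigr).
\end{equation}

We build a matrix $(c_{ij})$ from blocks which have only the index $0$ in common.
The entries not determined by the formulas below and $c_{ji}=c_{ij}^*$ are zero.
In the relations, all polynomials are evaluated at $\omega$.

\emph{Blocks of the first kind.} For each term of \eqref{eq.phi}, take two new
indices $i,j$ and let
\[
c_{i0}=v,\qquad c_{0j}=uv,\qquad c_{ij}=-v^3.
\]
The corresponding relations \eqref{eq.relations} are $vm=v^3x_j$ and
$u^*v^*m=(v^*)^3x_i$. Hence, whether or not $v$ and $v^*$ vanish at $\omega$, the
contribution of the block to $\ell$ is
\[
uvx_j+v^*x_i=\bigl(uv^\dagger+u^*(v^*)^\dagger\bigr)m.
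\]

\emph{Blocks of the second kind.} For each of the basic sets
$S'=\{f_1=\dots=f_k=0,\ g\ne0\}$ constituting $S$, take new indices
$i,j_1,\dots,j_k$ and let
\[
c_{i0}=g,\qquad c_{ij_\alpha}=f_\alpha.
\]
The relations are $gm+\sum_\alpha f_\alpha x_{j_\alpha}=0$ and $f_\alpha^*x_i=0$,
and the contribution to $\ell$ is $g^*x_i$. If $\omega\in S'$, the first relation
gives $m=0$. If $\omega^{-1}\notin S'$, then either $g^*(\omega)=0$ or some
$f_\alpha^*(\omega)\ne0$; in both cases, the contribution vanishes.

Let $B$ be given by Lemma~\ref{lem.clasps}. We have shown that
\[
m\in Z_B(\omega)\ \text{ if }\omega\in S,\qquad
\ell-\phi(\omega)m\in Z_B(\omega)\ \text{ if }\omega^{-1}\notin S.
\]
If $Z(\omega)=\C m$, the first statement applies. If $Z(\omega)$ is another line,
the second one applies. If $Z(\omega)=\C^2$, then $Z(\omega^{-1})=0$ and both
apply. Thus, $Z\subset Z_B$ everywhere, and $Z=Z_B$ by Lemma~\ref{lem.compare}.
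\end{proof}

\subsection{From surgery to concordance}
Let $\bar N_B$ be the manifold obtained from $N_B$ by gluing back $T_K$, that is,
the result of the surgery on $X$ along $B$.

\begin{proposition}\label{prop.concordance}
Let $B=b_1\cup\dots\cup b_n\subset X_K$ be admissible, and let $p\in\Lambda$ satisfy
$p=p^*$ and $p(1,\dots,1)=1$. There is a link $K'\cup L'$, smoothly concordant to
$K\cup L$, such that, for $\omega\in\CA$,
\[
Z_{K'/L'}(\omega)=\begin{cases}
Z_{K/L}(\omega),&\text{if }p(\omega)\ne0,\\
Z_B(\omega),&\text{if }p(\omega)=0.
\end{cases}
\]
In the latter case, $\eta_{L'}(\omega)=n+\dim H_1^\omega(\bar N_B)$.
\end{proposition}

\begin{proof}
\emph{The disks.} Write $p=\sum_k\varepsilon_kt^{\nu_k}$ with $\varepsilon_k=\pm1$,
so that $\sum_k\varepsilon_k=1$. For each $j$, take a meridian disk $D_j$ of $b_j$
inside a small ball $E_j\subset X_K$. Push its interior across $b_j$, within $E_j$,
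creating pairs of intersection points, until $D_j\cap b_j$ consists of points
$y_k$ of signs $\varepsilon_k$. Join a point of $D_j\sm b_j$ to the points $y_k$ by
arcs that form an embedded tree in the interior of $D_j$.

Now move the disks, but not $K\cup L$, by an isotopy of $S^3$ that is fixed near $B$
and near the centers of the trees. Dragging the middle of each arc across $L$ as
many times as needed, we arrange that the trees lie in the interior of $X_K$ and
that the $k$-th arc, closed up inside $E_j$, has class $t^{\nu_k}$ in $\Lambda$.
Finally, shrink each disk within itself to a thin neighborhood of its tree.
During the shrinking, the boundary does not cross $B$, because all the
intersection points lie on the tree.

We obtain disjoint embedded disks $D_j\subset X_K$. Let $a_j:=\partial D_j$, with
the zero framing, let $A:=a_1\cup\dots\cup a_n$, and let $Y:=X_K\sm T_{A\cup B}$. By
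construction, $A\cup B$ is isotopic \emph{in $S^3$} to the union of $B$ and one
meridian of each $b_j$. On the other hand, the punctured disk $D_j\cap Y$ gives
\begin{equation}\label{eq.disk}
\ell_{a_j}=p(\omega)\,m_{b_j}\quad\text{in }H_1^\omega(Y),\qquad\omega\in\CA.
\end{equation}

\emph{The concordance.} Push the interiors of the disks $D_j\times1$ slightly into
$S^3\times[0,1]$, remove their tubular neighborhoods, and attach $2$-handles along
$B\times1$. The first operation amounts to attaching $1$-handles, with dotted
circles $a_j$. Since $a_j$ is a meridian of $b_j$, the handles cancel in pairs
\cite[Section~5.4]{GS}. Hence, the resulting manifold is diffeomorphic to
$S^3\times[0,1]$ relative to $S^3\times0$. The cylinders $(K\cup L)\times[0,1]$ are
not affected by these operations. They form a smooth concordance from $K\cup L$
to a link $K'\cup L'$, whose exterior $X'_K$ is the result of the surgery on $X_K$
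along $A\cup B$.

The curves $m,\ell$ are the meridian and the Seifert longitude of $K'$, since the
cylinders $K\times[0,1]$ and $\ell\times[0,1]$ are disjoint. A character
$\omega\in\CA$ is trivial on $\partial T_{A\cup B}$, so its restriction to $Y$
extends to $X'_K$. The extension takes the values $1,\omega_1,\dots,\omega_\mu$ on
the meridians of $K'\cup L'$; hence, it is the character $\omega$ of the new link.
Note also that $p(\omega^{-1})=p(\omega)$.

\emph{The case $p(\omega)\ne0$.} By \eqref{eq.disk}, the map
$H_1^\omega(Y)\to H_1^\omega(X'_K)$ kills all the $m_{b_j}$. Hence, it factors through
$H_1^\omega(X_K\sm T_A)$. The link $A$ lies in a union of disjoint balls in $X_K$,
namely, regular neighborhoods of the $D_j$. Removing these balls does not change
$H_1^\omega$. Therefore, each element of $Z_{K/L}(\omega)$ vanishes in
$X_K\sm T_A$, and so in $X'_K$. The same holds for $\omega^{-1}$, and
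Lemma~\ref{lem.compare} gives $Z_{K'/L'}(\omega)=Z_{K/L}(\omega)$.

\emph{The case $p(\omega)=0$.} By \eqref{eq.disk}, the classes $\ell_{a_j}$ vanish
already in $Y$. Hence, $H_1^\omega(X'_K)=H_1^\omega(N_B\sm T_A)$. This space maps to
$H_1^\omega(N_B)$, so that $Z_{K'/L'}(\omega)\subset Z_B(\omega)$. The same holds for
$\omega^{-1}$, and Lemma~\ref{lem.compare} gives equality.

Similarly, $\eta_{L'}(\omega)=\dim H_1^\omega(\bar N_B\sm T_A)$. For
$\zeta=\omega^{\pm1}$, the kernel of
$H_1^\zeta(\partial T_A)\to H_1^\zeta(\bar N_B\sm T_A)$ contains the $n$ classes
$\ell_{a_j}$. By Lemma~\ref{lem.duality}, the dimensions of the two kernels add up
to $2n$, so each is spanned by these classes. Thus, the $m_{a_j}$ are linearly
independent in $H_1^\omega(\bar N_B\sm T_A)$. The quotient by their span is
$H_1^\omega(\bar N_B)$, and the formula for the nullity follows.
\end{proof}

\subsection{End of the proofs}

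\begin{proof}[Proof of Theorem~\ref{th.converse}]
Clearly, (1) implies (2). By Proposition~\ref{prop.formal} and
Theorems~\ref{th.main} and~\ref{th.nilpotent}, (2) implies (3).

Assume (3). The set on which $Z\ne Z_{K/L}$ is a finite union of basic sets, each
consisting of concordance roots. We claim that a single element of $U$ vanishes
on the whole of such a basic set \eqref{eq.basic}. Indeed, consider the ring
\[
\bigl((\Lambda\otimes\Q)/(t^\lambda-1,f_1,\dots,f_k)\bigr)[g^{-1},U^{-1}].
\]
If it were nonzero, its quotient by a maximal ideal would be a countable field of
characteristic zero. An embedding of this field into $\C$ would give a point of
the basic set that is not a concordance root. Hence, the ring is zero, that is,
$g^Np'$ lies in the ideal for some $N\ge0$ and $p'\in U$. Then $p'$ vanishes on the
basic set, as claimed.

Let $p$ be the product of the polynomials $p'(p')^*$ over all these basic sets.
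Then $p=p^*$, $p(1,\dots,1)=1$, and $Z=Z_{K/L}$ wherever $p\ne0$. Choose $B$ with
$Z_B=Z$ by Proposition~\ref{prop.surgery}. The link given by
Proposition~\ref{prop.concordance} has $Z_{K'/L'}=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.nullity}]
Let $L_1$ be an unknot, let $L_2,\dots,L_\mu$ be parallel meridians of $L_1$, and let
$K$ be any knot with linking vector $\lambda$. Then $X$ is the product of a planar
surface and a circle on which $\omega$ takes the value $\omega_1\ne1$. Hence,
$\eta_L(\omega)=0$. By Proposition~\ref{prop.local}, $m$ is a basis of
$H_1^\omega(X_K)$ and the slope $\kappa_0:=(K/L)(\omega)$ is finite. It suffices to
find, for each $n\ge1$ and each integer $\kappa\ne\kappa_0$, a link smoothly
concordant to $K\cup L$ with nullity $n$ and slope $\kappa$ at $\omega$.

Push a simple closed curve of class $\ell-\kappa m$ from $\partial T_K$ into $X_K$,
and let $b_1$ be the result, framed by the annulus that it traces. Let
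$b_2,\dots,b_n$ be split unknots with framing $1$; the surgery along them does not
change the manifold. The link $B=b_1\cup\dots\cup b_n$ is admissible. The curve
$\ell-\kappa m$ bounds a disk in $N_B$, so $Z_B=\C(\ell-\kappa m)$ by
Lemma~\ref{lem.compare}. In $X$, the framed knot $b_1$ is isotopic to $K$ with the
framing longitude $\ell-\kappa m$. Hence,
\begin{equation}\label{eq.filling}
H_1^\omega(\bar N_B)=H_1^\omega(X_K)/\C(\ell-\kappa m),
\end{equation}
which is zero since $\kappa\ne\kappa_0$. It remains to apply
Proposition~\ref{prop.concordance} with a polynomial $p$ vanishing at $\omega$.
\end{proof}

\begin{remark}
In Theorem~\ref{th.main}(2), it is not enough to assume that both nullities take
their generic values. Let $K\cup L$ be the Borromean rings, $\mu=2$, and let
$\omega$ be a non-vanishing concordance root. For each non-vanishing $\zeta$, the
space $H_1^\zeta(X)\cong\C$ is generated by $K$, which is the commutator of the two
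meridians. Hence, $Z_{K/L}(\zeta)=\C m$ by Lemma~\ref{lem.compare}, and
\eqref{eq.filling} vanishes for every $\kappa$. The above construction with $n=1$
gives a concordant link with finite slope at $\omega$ and $\eta_{L'}(\omega)=1$,
which is the generic nullity of any link concordant to $L$. Thus, the pointwise
assertion of \cite[Corollary~3.3]{DFL3} requires the generic slope to be finite.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th.all}]
The conditions are necessary by Proposition~\ref{prop.formal} and the definition
of $\ell$. Conversely, take any link $K\cup L$ with linking vector $\lambda$, and
choose $B$ with $Z_B=Z$ by Proposition~\ref{prop.surgery}. In the tubular
neighborhood of each component $b\subset B$, take $2\mu$ copies of $b$, parallel
with respect to the framing: two of each color, with opposite orientations. Add
all these curves to $L$, and call the result $L'$. Neither the linking vector nor
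the characters on $Y:=X_K\sm T_B$ are changed.

Let $\omega\in\CA$ have a coordinate $\omega_i\ne1$. In the exterior of $K\cup L'$,
each $\ell_b$ is isotopic to a curve on the torus around a copy of $b$ of color
$i$. This torus is acyclic, so $\ell_b$ is zero in the twisted homology of the
exterior. Hence, the inclusion homomorphism from $H_1^\omega(Y)$ to this homology
factors through $H_1^\omega(N_B)$, and $Z(\omega)\subset Z_{K/L'}(\omega)$. By
Lemma~\ref{lem.compare}, the two are equal. At the trivial character, both are
$\C\ell$.
\end{proof}

\end{document}
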